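\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mech}{\textsc{Personal-Prices}}

\begin{document}
\title{A Simple and Tight Lower Bound for Truthful Matching with Online Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider welfare maximization in bipartite matching when strategic buyers are present from the start and items arrive online. Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser proved that every prompt randomized truthful mechanism has competitive ratio $\Omega(\log\nu/\log\log\nu)$, where $\nu$ is the size of the smaller side of the graph. Their proof goes through a characterization of truthful mechanisms, a linear program and its dual. We prove the same theorem from two incentive constraints and a direct count. In two supplements, which the proof does not use, we give a mechanism that attains the bound and we extend the bound to ex-ante truthfulness.
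\end{abstract}

\section{Introduction}

In many markets the buyers stay while the goods come and go. An advertiser, for instance, sees a stream of ad slots, each of which must be assigned the moment it appears. Without incentives this is vertex-weighted online bipartite matching, whose optimal competitive ratio is $e/(e-1)$ \cite{KVV,AGKM}. With incentives there is a new obstacle: a buyer who knows what is coming may pass on an item in order to buy a cheaper one later.

Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser \cite{FFLMR} determined how much this obstacle costs, up to a small gap. Let $\nu=\min(m,n)$, where $n$ is the number of buyers and $m$ the number of items. If the edges of the graph are public and payments may be postponed, the ratio $e/(e-1)$ survives. Their main lower bound says that if payments are due at the time of sale, then even randomized truthful mechanisms lose a factor $\Omega(\log\nu/\log\log\nu)$. The purpose of this paper is to give a short, elementary proof of that theorem.

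\subsection{Our Results and Techniques}

Table~\ref{tab:results} lists the results. The proof of the main theorem is contained in Section~\ref{sec:public} and uses no outside result.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & Feldman et al.~\cite{FFLMR} & this paper\\
\midrule
lower bound, ex-post & $\Omega(\log\nu/\log\log\nu)$ & same bound, simpler proof (Theorem~\ref{thm:main})\\
upper bound, ex-post & logarithmic & $O(\log\nu/\log\log\nu)$ (Theorem~\ref{thm:upper})\\
lower bound, ex-ante & $2$ (private edges) & $\Omega(\log\nu/\log\log\nu)$ (Theorem~\ref{thm:exante})\\
\bottomrule
\end{tabular}
\medskip
\caption{Competitive ratios for non-myopic buyers. Our lower bounds cover prompt mechanisms with public edges and all mechanisms with private edges. The upper bound is prompt and allows private edges.}
\label{tab:results}
\end{table}

\paragraph{Public graph edges.}
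We keep the idea behind the hard distribution of \cite{FFLMR}: there are $k$ independently drawn types, and the more valuable a type, the rarer it is and the sooner it loses interest. We make two changes.

First, in \cite{FFLMR} a buyer's desired set is determined by her rank among all buyers. Changing her type therefore changes the edges of other buyers, and also the type attached to each item, and the proof must control both effects. Here the items come in fixed blocks, and a buyer's edges depend on her own type only.

Second, consecutive values differ by a factor $k$ instead of $2$. With factor $2$, a block can earn a substantial amount from about $\log k$ types, and \cite{FFLMR} bounds this trade-off by linear programming duality. With factor $k$ there is no trade-off to analyze. Each block is worth $1$ to its own type and at most $1/k$ to all later types. Two incentive constraints show that a buyer is served in her own block for at most two of her $k$ types. So the mechanism earns at most $1+2$, while the optimum is $\Omega(k)$. The instance has size $k^{k+1}$, which accounts for the $\log\log\nu$ in the bound.

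\paragraph{Private graph edges.}
One more incentive constraint extends the lower bound to tardy mechanisms when edges are private, recovering Corollary~1 of \cite{FFLMR}. We then show that the bound is tight. For this we modify the Explore-Exploit mechanism of \cite{FFLMR} so that every buyer draws her own price level.

\paragraph{Ex-post vs.\ ex-ante truthfulness.}
Feldman et al.\ ask how much of the hardness remains when truthfulness is required only in expectation. Up to a constant factor, all of it does. The same count applies, with Myerson's payment formula in place of the two incentive constraints.

\subsection{Related Work}

The closest work is \cite{FFLMR}, and we use the numbering of its arXiv version. We know of no other proof of its Theorem~5. Besides the model and the idea of the distribution, we owe to it the misreports used in Lemma~\ref{lem:two} and Corollary~\ref{cor:private}, which appear in its proofs of the \emph{critical item property}.

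Prompt mechanisms were introduced by Cole, Dobzinski and Fleischer \cite{CDF}. Babaioff, Blumrosen and Roth \cite{BBR} study the prompt sale of an unknown number of identical items. They observe that a winner's bid affects neither her price nor her item, and they use values that are inversely proportional to their probabilities. They obtain a lower bound of $\Omega(\log\log n)$ in general, and of $\Omega(\log n/\log\log n)$ for online envy-free mechanisms.

The independent price levels in our mechanism are in the spirit of the random priorities of Karp, Vazirani and Vazirani \cite{KVV} and of Aggarwal et al.~\cite{AGKM}. Charging each optimal edge to its buyer and to the revenue of its item follows the analyses of \textsc{Ranking} by Devanur, Jain and Kleinberg \cite{DJK} and by Eden et al.~\cite{EFFS}.

\section{Preliminaries}

We use the model of \cite{FFLMR} with non-myopic buyers. There are $n$ buyers and $m$ items, and both numbers may be known to the mechanism. Buyer $i$ has a set of desired items, which are her edges, and a private value $v_i>0$ for obtaining one of them. Items arrive one at a time. On each arrival the mechanism learns who desires the item and what these buyers bid; a buyer uses the same bid throughout. It then irrevocably gives the item to one of them who is still unmatched, or discards it. With \emph{public} edges a buyer can misreport only her value. With \emph{private} edges she can also misreport which items she desires.

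Payments are non-negative. A mechanism is \emph{prompt} if a buyer's payment is fixed when she receives her item, and \emph{tardy} if it may be fixed at the end. A buyer's utility is $v_i$ if she receives a desired item and $0$ otherwise, minus her payment. All mechanisms are ex-post \emph{individually rational}: a truthful buyer never has negative utility. In particular she pays at most $v_i$, and pays nothing if she is unmatched.

A deterministic mechanism is \emph{truthful} if, in every instance and for all fixed reports of the others, no buyer gains by misreporting. A randomized mechanism is (ex-post) \emph{truthful} if this holds for every outcome of its coins. It is \emph{ex-ante truthful} if this holds in expectation over the coins.

The welfare $\sw$ is the total value of the matched buyers under truthful reports, and $\opt$ is the largest welfare of any matching. A mechanism is \emph{$\alpha$-competitive} if $\opt\le\alpha\,\E{\sw}$ in every instance. Throughout, $k$ is the largest integer with $k^{k+1}\le\nu$. Since $\nu<(k+1)^{k+2}$, we have $k=\Theta(\log\nu/\log\log\nu)$.

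\section{Lower bound with public graph edges}\label{sec:public}

Let the items arrive in consecutive blocks $I_1,\dots,I_k$, and fix values $w_1>\dots>w_k>0$. We write $(v,d)$ for a buyer of value $v$ whose desired set is $I_1\cup\dots\cup I_d$, and we call $d$ her \emph{deadline}. A buyer has \emph{type} $t$ if she is $(w_t,t)$. Because the mechanism is online,
\begin{equation}\label{eq:online}
\text{replacing $(v,d)$ by $(v,d')$ with $d'\ge d$ does not change the run up to the end of $I_d$.}\tag{$*$}
\end{equation}

\subsection{Prompt deterministic mechanisms}

\begin{definition}
Fix a deterministic mechanism, a buyer $i$, and the values and edges of all other buyers. A type $t$ is \emph{timely} for $i$ if, when she has type $t$, she receives an item of $I_t$.
\end{definition}

\begin{lemma}\label{lem:two}
If the mechanism is prompt and truthful, then at most two types are timely for $i$.
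\end{lemma}

\begin{proof}
Suppose that $r<s<t$ are timely, and let $p$ be the price paid by $(w_r,r)$.
\begin{enumerate}
\item Since $(w_s,s)$ is still unmatched at the end of $I_r$, by \eqref{eq:online} the buyer $(w_s,r)$ gets nothing. By bidding $w_r$ she would get a desired item at price $p$. Hence $w_s\le p$.
\item By \eqref{eq:online} the buyer $(w_r,t)$ gets the same item as $(w_r,r)$, and by promptness she also pays $p$. By bidding $w_t$ she would get a desired item at a price of at most $w_t$. Hence $p\le w_t$.
\end{enumerate}
Thus $w_s\le w_t$, a contradiction.\qed
\end{proof}

\subsection{Prompt randomized mechanisms}

\begin{theorem}[Theorem 5 of \cite{FFLMR}]\label{thm:main}
With public edges, every prompt randomized truthful mechanism has competitive ratio at least $k/5=\Omega(\log\nu/\log\log\nu)$.
\end{theorem}

\begin{proof}
We average as in Yao's principle \cite{Yao}. Run an $\alpha$-competitive mechanism on the random instance of Lemma~\ref{lem:count} below. Every outcome of its coins is a prompt deterministic truthful mechanism, so $(1-1/e)k\le\E{\opt}\le\alpha\,\E{\sw}\le3\alpha$. Therefore $\alpha\ge k/5$.\qed
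\end{proof}

\begin{lemma}\label{lem:count}
There is a distribution over instances with $n$ buyers and $m$ items such that $\E{\opt}\ge(1-1/e)k$, while $\E{\sw}\le3$ for every prompt deterministic truthful mechanism.
\end{lemma}

\begin{proof}
Let $N=k^{k+1}$, $|I_t|=k^t$ and $w_t=k^{-t}$. Note that $\sum_{t=1}^k k^t\le N\le\nu$. Each of the first $N$ buyers independently has type $t$ with probability $k^t/N$, and desires nothing with the remaining probability. All other buyers, and all items after $I_k$, have no edges.

\emph{The optimum.} For each $t$, fix a partition of the $N$ buyers into $k^t$ groups of size $N/k^t$, one for each item of $I_t$. Give the item to the first buyer of type $t$ in its group, if there is one. This is a matching, because a buyer has only one type. Each item of $I_t$ is matched with probability $1-(1-k^t/N)^{N/k^t}\ge1-1/e$. As $|I_t|\,w_t=1$, each block contributes at least $1-1/e$ in expectation.

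\emph{The mechanism.} An item of $I_t$ can only go to a buyer of type $t$ or of a type greater than $t$. Sales of the second kind yield at most $|I_t|\,w_t/k=1/k$ per block, and so at most $1$ in total. For sales of the first kind, fix one of the $N$ buyers and condition on all the others. By Lemma~\ref{lem:two}, her expected contribution is
\[
\sum_{t\text{ timely}}\frac{k^t}{N}\cdot w_t=\sum_{t\text{ timely}}\frac1N\le\frac2N .
\]
Summing over the $N$ buyers gives $\E{\sw}\le1+2$.\qed
\end{proof}

\section{Tight bounds with private graph edges}\label{sec:private}

\subsection{Tardy mechanisms}

\begin{corollary}\label{cor:private}
With private edges, the bound of Theorem~\ref{thm:main} holds for tardy mechanisms as well.
\end{corollary}

\begin{proof}
Promptness was used only in step 2 of Lemma~\ref{lem:two}. Let $p'$ be the price paid by $(w_r,t)$; that step now gives $p'\le w_t$. By \eqref{eq:online}, the buyer $(w_r,r)$ can report deadline $t$ and receive the same item at price $p'$. Hence $p\le p'\le w_t$, as before.\qed
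\end{proof}

\subsection{A matching randomized mechanism}

Let $h=\lceil\log_2(2\nu)\rceil$. If $m$ is not known in advance, read $n$ for $\nu$ in this subsection.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\mech
\begin{enumerate}
\item Each buyer $i$ independently draws a uniform role in $\{\textit{Explore},\textit{Exploit},\textit{Idle}\}$ and a uniform level $\ell_i\in\{-2h,\dots,h\}$. Higher levels have priority, with ties broken by index.
\item When item $j$ arrives, let $q_j$ be the largest bid made by an \textit{Explore} buyer on items $1,\dots,j$, or $0$ if there is none. The price of $j$ for buyer $i$ is $2^{\ell_i}q_j$.
\item Consider the unmatched \textit{Exploit} buyers who declare interest in $j$ and bid at least their price. If there are any, sell $j$ to the one of highest priority, at her price.
\end{enumerate}}}
\medskip

\begin{theorem}\label{thm:upper}
With private edges, \mech\ is prompt, truthful and $O(\log\nu/\log\log\nu)$-competitive.
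\end{theorem}

\begin{proof}
Promptness and individual rationality are clear. For truthfulness, fix the coins. Only an \textit{Exploit} buyer $i$ can win or pay. She has no influence on the $q_j$, and until she wins, the other buyers are served exactly as if she were \textit{Idle}. Call an item \emph{open} to $i$ if, when she is \textit{Idle}, it is unsold or goes to a buyer of lower priority than hers. Whatever she reports, she receives the first open item in which she declares interest and whose price her bid covers. Her prices never decrease. So her best outcome is the first open item that she desires if its price is at most $v_i$, and nothing otherwise. The truthful report achieves this.

For the welfare, fix an optimal matching, and let $V\le\opt$ be the largest value of a buyer who has an edge. Call an edge $(i,j)$ of the matching \emph{heavy} if $v_i\ge V/(2\nu)$. The other edges weigh at most $V/2$ in total, so the heavy ones weigh at least $\opt/2$. Set
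\[
a=\left\lceil\tfrac12\log_2(2h)\right\rceil\in\{1,\dots,h\},
\qquad
\gamma=\min\left\{\frac{a}{3h+1},\,2^{-a}\right\}=\Omega\left(\frac{\log h}{h}\right).
\]
Let $W_i$ indicate that $i$ wins an item, and let $R_j$ be the revenue from item $j$. We claim that every heavy edge satisfies
\begin{equation}\label{eq:edge}
\E{v_iW_i+R_j}\ge\gamma v_i/9 .
\end{equation}
Both $\sum_iv_iW_i$ and $\sum_jR_j$ are at most $\sw$. Summing \eqref{eq:edge} thus gives $\E{\sw}\ge\gamma\,\opt/36$, which proves the theorem.

To prove \eqref{eq:edge}, let $x$ be the largest value of a buyer other than $i$ who desires one of the items $1,\dots,j$, or $0$ if there is none. With probability at least $1/3$, the coins of the other buyers are such that $q_j=x$ whenever $i$ is not \textit{Explore}. Condition on any such coins. It suffices to show that the conditional expectation is at least $\gamma v_i/3$. Let $P\le x$ be the revenue from $j$ when $i$ is \textit{Idle}.

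If $P\ge2^{-a}v_i$, we are done, since $i$ is \textit{Idle} with probability $1/3$. Otherwise we find $a$ levels at which $i$ wins as an \textit{Exploit} buyer, so that she wins with probability at least $a/(3(3h+1))\ge\gamma/3$. If $x=0$, she wins at every level. If $x>0$, she wins at every level $\ell$ with $P<2^\ell x\le v_i$, because $j$ is then open to her and she can afford it. Let $\ell^*=\lfloor\log_2(v_i/x)\rfloor$; as the edge is heavy, $\ell^*\ge-h$. If $\ell^*\ge a$, take the levels $1,\dots,a$, whose prices exceed $x\ge P$. If $\ell^*<a$, take the levels $\ell^*-a+1,\dots,\ell^*$, which lie in $\{-2h,\dots,h\}$ and whose prices exceed $2^{-a}v_i>P$. In both cases the prices are at most $2^{\ell^*}x\le v_i$.\qed
\end{proof}

\section{Ex-ante truthfulness}

The count in Lemma~\ref{lem:count} only needs a buyer's probabilities of being served in her own block to have a bounded sum over her types. This remains true under ex-ante truthfulness, once the value of each type is spread over an interval. The proof is in Appendix~\ref{app:exante}.

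\begin{theorem}\label{thm:exante}
Every ex-ante truthful mechanism has competitive ratio at least $k/7=\Omega(\log\nu/\log\log\nu)$, provided that it is prompt or that edges are private.
\end{theorem}

\section{Conclusions}

The lower bound of Feldman et al.\ follows from two incentive constraints once the items are placed in fixed blocks and the values are a factor $k$ apart. With Theorems~\ref{thm:upper} and~\ref{thm:exante}, the optimal ratio is $\Theta(\log\nu/\log\log\nu)$ whenever payments are prompt or edges are private, under either notion of truthfulness. Our mechanism needs an upper bound on the size of a matching, and we have not determined whether the same guarantee in terms of $\nu$ is possible when $m$ is unknown and much smaller than $n$.

\appendix

\section{Proof of Theorem~\ref{thm:exante}}\label{app:exante}

As usual, outcomes are assumed to be measurable in the bids and the coins. We use Myerson's payment formula \cite{Myerson} in the following form. Suppose that functions $x,p$ on $(0,\infty)$ satisfy $0\le x(z)\le1$, $0\le p(z)\le z$, and $zx(z)-p(z)\ge zx(z')-p(z')$ for all $z,z'>0$. Then $x$ is non-decreasing and
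\[
p(v)=v\,x(v)-\int_0^vx(z)\,dz\qquad\text{for all }v>0.
\]

\begin{lemma}\label{lem:exante}
Fix a mechanism as in Theorem~\ref{thm:exante}, a buyer $i$, and the values and edges of all other buyers. Let $y_t$ be the probability that $i$ receives an item of $I_t$ when she has deadline $t$ and a uniform value in $(0,w_t]$. Then $\sum_{t=1}^ky_t\le1$.
\end{lemma}

\begin{proof}
Let $x_t(z)$ be the winning probability and $p_t(z)$ the expected payment of the buyer $(z,t)$, and set $x_0=p_0=0$. Myerson's formula applies to each pair $(x_t,p_t)$.

We first check that $p_t\ge p_{t-1}$, which is clear for $t=1$. Let $t\ge2$. If the mechanism is prompt, then by \eqref{eq:online} every payment made by $(z,t-1)$ is also made by $(z,t)$ under the same coins. If edges are private, then by \eqref{eq:online} the buyer $(z,t-1)$ can report deadline $t$ without changing her probability of obtaining a desired item. So this report cannot lower her expected payment.

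Again by \eqref{eq:online}, the buyer $(z,t)$ receives an item of $I_t$ with probability $x_t(z)-x_{t-1}(z)$. Hence $y_t=g_t(w_t)$, where
\[
g_t(v)=\frac1v\int_0^v\bigl(x_t(z)-x_{t-1}(z)\bigr)\,dz .
\]
The function $g_t$ is locally absolutely continuous on $(0,\infty)$. By Myerson's formula, $g_t'(v)=(p_t(v)-p_{t-1}(v))/v^2\ge0$ almost everywhere. So $g_t$ is non-decreasing, and
\[
\sum_{t=1}^ky_t\le\sum_{t=1}^kg_t(w_1)=\frac1{w_1}\int_0^{w_1}x_k(z)\,dz\le1 .
\]
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exante}]
Use the distribution of Lemma~\ref{lem:count}, except that a buyer of type $t$ draws her value independently and uniformly from $(0,w_t]$. The matching built in that lemma depends only on the types, so $\E{\opt}\ge(1-1/e)k/2$. Sales of items of $I_t$ to types greater than $t$ still yield at most $1$ over all blocks. By Lemma~\ref{lem:exante}, conditionally on the other buyers, each of the $N$ buyers contributes at most $\sum_t(k^t/N)\,w_t\,y_t\le1/N$ in expectation through sales in her own block. Thus $\E{\sw}\le2$, and the competitive ratio is at least $(1-1/e)k/4\ge k/7$.\qed
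\end{proof}

\end{document}
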